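# Mergeable Trees with Cuts in O(log n log log n) Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mergeable trees problem asks us to maintain a heap-ordered forest under cuts, ancestor queries, and an operation that merges two root paths in sorted order. Since 2006, the best amortized bound for merging in the presence of cuts has been O(log² n). Iacono and Özkan obtained O(log n) when every tree is a path, and conjectured the same bound for all trees. We give a deterministic linear-space structure that merges in O(log n log log n) amortized time and supports the other operations in O(log n) amortized time. If every tree has at most 2^((log n)^(1−ε)) leaves, it attains the conjectured, optimal bound O(log n). The main tool is the implicit link-cut tree on a Kruskal reconstruction tree that Bicsi and Budău introduced for incremental minimum spanning trees.

## 1. Introduction

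We maintain a forest F of rooted trees, initially empty. Nodes are distinct elements of a totally ordered set, and every parent is smaller than its children. The operations are:

- **insert(v):** create a one-node tree.
- **delete(v):** remove the leaf v.
- **parent(v), root(v), nca(v,w):** return the parent, the root, or the nearest common ancestor, if it exists.
- **cut(v):** delete the edge from v to its parent.
- **merge(v,w):** replace the root paths of v and w by one sorted path on the union of their nodes. All other nodes keep their parents.

Linking a root below a node of another tree is a special case of merging. As in [5], we count links as merges.

### Previous results

Georgiadis, Tarjan and Werneck introduced the problem in 2006. The journal version, with Kaplan and Shafrir [5], gives O(log² n) amortized time per merge and O(log n) for the other operations, extending a method of Farach and Thorup [4]. It also gives O(log n) per operation when cuts are forbidden.

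Iacono and Özkan [6] obtained O(log n) with cuts when every tree is a path. Karczmarz [7] gave a simpler solution for that case and extended it to dynamic universes. Iacono and Özkan conjectured that O(log n) is possible for arbitrary trees [6, §1.2.2]. To our knowledge, no o(log² n) bound was known.

Merging needs Ω(log n) amortized comparisons, since merging n single nodes into one path sorts them.

### New result

Logarithms are to base 2. For n ≥ 4 and 2 ≤ ℓ ≤ n, put

$$\lambda=1+\log\log n,\qquad \kappa=1+\log\frac{\log n}{\log \ell},\qquad \rho=\frac{\lambda}{\kappa}.$$

Then 1 ≤ ρ ≤ λ.

**Theorem 1.** There is a deterministic O(n)-space structure for mergeable trees with the following guarantee. Consider t operations, including at most n insertions, m merges, and q root or nca queries. Suppose that no tree ever has more than ℓ leaves. Then the total time is

$$O(t+q\log n+m\rho\log n).$$

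A parent query takes O(1) worst-case time. The structure need not know ℓ.

The structure uses pointers, comparisons of nodes, and addition, subtraction and comparison of O(log n)-bit integers. Taking ℓ = n gives the unrestricted bound. If log ℓ ≤ (log n)^(1−ε) for a fixed ε > 0, then ρ ≤ 1/ε.

| Trees, with cuts allowed | Previous merge time | This paper |
|---|---|---|
| Paths | O(log n) [6, 7] | O(log n) |
| At most 2^((log n)^(1−ε)) leaves each | O(log² n) [5] | **O(log n)**, optimal |
| Arbitrary | O(log² n) [5] | **O(log n log log n)** |

We thus prove the Iacono–Özkan conjecture in the second row. For arbitrary trees we fall short of it by a factor of log log n.

### Approach and credit

Sorted paths can be merged efficiently when they are stored as tries [7]. It is natural to use such tries for the solid paths of a link-cut tree [8]. However, one operation can split and rejoin Θ(log n) solid paths, each at cost Θ(log n).

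Bicsi and Budău [1] represent a Kruskal reconstruction tree by a tree on its leaves. Each preferred path is named by the leaf at which it ends, and one rotation changes a preferred child. Their analysis uses a sum of logarithms of subtree sizes, whose changes telescope over the original ancestors of the accessed leaf.

A trie is the Kruskal reconstruction tree of a sorted path under suitable edge costs, so we can store it in this way. This has two benefits.

1. Once a node has been rotated to the top, splitting its path at that node takes O(1) operations on lists of length O(log n).
2. Joining two tries under a new root raises the potential by at most 1. The same potential therefore tolerates the many small steps of a merge.

Storing short preferred paths in balanced trees is an idea from Tango trees [3]. To keep the resulting log log n factor out of the queries, we also run the access loop of [1] inside those balanced trees.

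We use the following inequality twice. For 0 < a < a′ and K ≥ 0,

$$K+\log\frac{a'-a}{a}\le 2^K\log\frac{a'}{a}.\tag{1}$$

Indeed, with τ = a′/a, Bernoulli's inequality gives $2^K(\tau-1)\le \tau^{2^K}$.

We assume that n is known until the end of Section 6.

## 2. Short lists with biased search

The first lemma is a weighted form of the access theorem of [1], with join and unjoin added.

**Lemma 2.** A forest of full binary trees with positive leaf weights supports these operations in O(1) amortized time:

- create a leaf;
- *join* two trees under a new root;
- *unjoin* a tree by deleting its root.

It also finds the root above a leaf x in O(1 + log(W/w(x))) amortized time. Here w(x) is the weight of x, and W is the weight of its tree.

*Proof.* Every node stores its height and total weight. For each binary tree, keep a rooted *shadow tree* on its leaves. The shadow edges are labelled bijectively by the internal nodes, subject to this invariant:

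> For every node Y, the edges whose labels lie in the subtree of Y form a spanning tree of the leaves below Y.

The edge labelled Y therefore has one end below each child of Y, and we record which end is which. Each internal node points to its edge. The binary root and the shadow root point to each other.

Let σ(x) be the weight of the shadow subtree of x, and let

$$\psi=\sum_x\log\frac{\sigma(x)}{w(x)}\ge 0.$$

A new leaf contributes 0. To join, hang the lighter shadow root below the heavier one. This raises ψ by at most 1. To unjoin, delete the edge labelled by the binary root. This does not raise ψ.

To find the root, we move x to the top of its shadow tree. Let c(x) be the height of the label of its parent edge, with c = ∞ at the shadow root. Let p and g be the parent and grandparent of x. Adjacent edges are labelled by distinct ancestors of one leaf, so c(x) ≠ c(p). There are two moves.

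- If c(x) < c(p), we may *rotate* x. It takes over the parent edge of p, and p becomes its child, with the old label of x.
- If c(x) > c(p), we may *skip* x. It becomes a child of g and keeps its label.

A move either changes only the choice of root, or slides one end of the higher-labelled edge along the lower-labelled edge. Every subtree containing the higher label contains the lower one. Hence the invariant and the recorded sides are preserved.

Repeat the applicable case until x is the root:

- (a) c(x) < c(p): rotate x.
- (b) c(g) < c(p) < c(x): skip p, then skip x.
- (c) c(p) < c(g) < c(x): rotate p, then skip x.
- (d) c(p) < c(x) < c(g): skip x.

These cases are exhaustive. If c(x) > c(p), the label of x is an ancestor of g, and so c(x) ≠ c(g).

Skips do not raise ψ, and case (d) is always followed by case (a). Put (a,a′) = (σ(x),σ(p)) in case (a), and (a,a′) = (σ(p),σ(g)) in cases (b) and (c). Each of these three cases changes ψ by at most log((a′−a)/a).

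In case (a), σ(x) grows from a to a′, and no other case changes it. These values of log(a′/a) therefore sum to at most log(W/w(x)).

After each iteration, all proper ancestors of x still have their original parents and σ-values. Cases (b) and (c) thus use disjoint pairs of consecutive original ancestors. Their values of log(a′/a) also sum to at most log(W/w(x)).

By (1) with K = 1, the number of iterations of types (a)–(c), plus Δψ, is at most 4 log(W/w(x)). ∎

Write |L| for the total weight of a list L.

**Lemma 3.** Lists of at most h weighted items, h ≥ 2, can be stored in linear space with these amortized costs:

- O(1) to read |L|, or to read, push or pop an item at either end;
- O(log h) to concatenate, or to split according to a monotone constant-time test;
- O(1 + log(|L|/w)) to find the list L containing a given item of weight w.

*Proof.* Store a list as a deque of leaf-oriented AVL trees. Each tree node stores its total weight and its first and last item.

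A push adds a one-leaf tree. A pop replaces the end tree by its two subtrees until the end tree is a leaf, and then removes that leaf. Each replacement destroys an AVL node and is charged to that node's creation.

Before splitting or concatenating, consolidate the deque into one AVL tree. The items surviving from the list's last single AVL tree form an interval in that tree. Their trees in the deque are the maximal subtrees inside this interval. These hang from two root paths and can be joined in O(log h) total time, as in the standard AVL split. The k items pushed since then lie at the two ends and can be added in O(k + log h) time. Charge O(k) to the pushes.

Implement the deque by two stacks. When an empty stack is needed, move half of the other stack into it, rounding up. This takes O(1) amortized stack operations per deque operation.

Finally, represent each stack as a binary comb whose top element is a child of its root, and join the two combs, omitting an empty one. The whole list is now one full binary tree. Stack operations, and the usual recursive AVL split and concatenation, use O(1) joins and unjoins per step. Lemma 2 supplies the search operation. ∎

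All these potentials start at zero and remain nonnegative. From now on we count the costs in Lemma 3 as actual costs.

## 3. Headed paths

Keep a leaf-oriented binary search tree R on the nodes of F, of height at most h = O(log n). We call it the *reference tree* and regard it as fixed until Section 6.

For a node z of R, let I(z) be the set of leaves below it. The *apex* of an edge of F is the lowest common ancestor in R of its ends. Its *cost* is the number of leaves below the apex. Every edge stores its apex.

A *path* always means a downward path in F, so its nodes are increasing.

**Fact 4.** A path from a to b ≠ a has a unique costliest edge. The apex of this edge is z = lca_R(a,b). Every other edge has its apex strictly below z.

*Proof.* The path lies in I(z) and passes from the left subtree of z to the right subtree exactly once. ∎

**Definition.** A *headed path* is a path with a distinguished node x, its *head*, and the following recursive structure.

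Walk from x towards each end. An edge is a *record* if it is costlier than all earlier edges of that walk. Deleting the records leaves x and some subpaths, called *stretches*. Each stretch is itself a headed path, with an arbitrary head.

The head y of a stretch is a *guest* of x, and x is its *host*. The record through which the walk enters the stretch is the *door* of y.

This is the leaf representation of [1]. The guests of x name the subtrees hanging from the preferred path that ends at x.

We store the guests above x in a list U(x), and those below x in a list D(x). Lists are written from the *inner* end, nearest x, to the *outer* end. Door costs increase in this order. Every guest stores its door.

By Fact 4, the door of y is strictly costlier than every other edge between x and the far end of y's stretch. Its apex is lca_R(x,y′) for every y′ in that stretch. This has two consequences.

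- The doors of the guests of x have distinct ancestors of x as apexes. This also holds across the two lists, because x lies on the right of an apex from U(x) and on the left of an apex from D(x). So x has at most h guests, with distinct door costs.
- Following hosts from any node v reaches the head in at most h steps, because the doors encountered have successively higher ancestors of v as apexes.

Each node has a positive integer *base weight* β(x), specified in Section 4. Put

$$s(x)=\beta(x)+|U(x)|+|D(x)|.$$

A guest y has weight s(y) in its list. All these weights will be O(n²).

We use four operations on headed paths.

**Halve.** The costliest edge is the door of an outermost guest of the head. Pop that guest and delete the edge. This produces two headed paths in O(1) time and does not raise ∑ log s.

**Fuse.** Join two headed paths end to end by an edge costlier than all their edges. Push one head as an outermost guest of the other. This takes O(1) time. Unless stated otherwise, the head with larger s remains the head. Its weight at most doubles, so ∑ log s rises by at most 1.

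**Rehead at v.** Halve the part containing v until v is alone. By Fact 4 this takes at most h steps. Then fuse along the same edges in reverse order, always keeping v as head. The time is O(log n). Only the term of v can increase, so ∑ log s rises by O(log n). The same bounds hold if we change β(v) while v is alone.

**Promote a guest y of the head x.** Suppose y is below x; the other case is symmetric. Split the lists of x at the cost γ of y's door:

$$U(x)=U^-\,U^+,\qquad D(x)=D^-\,y\,D^+.$$

The parts marked − have door costs below γ, and those marked + have door costs above γ. Give x the door of y, and set

$$U(x):=U^-,\quad D(x):=D^-,\quad U(y):=U(y)\,x\,U^+,\quad D(y):=D(y)\,D^+,$$

updating s(x) and s(y).

To check this, walk upwards from y. The records are those inside its old stretch, then its old door, then the doors of U⁺. The stretch behind the old door consists of x and the stretches of U⁻ and D⁻, since all their edges cost less than γ. Walking downwards gives the old records followed by the doors of D⁺. So the result is a headed path with head y. The time is O(log h) = O(λ).

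The ends of a headed path can be found in O(h) time by following outermost guests. Halve and fuse keep track of the ends, and of parent pointers in F, in O(1) time.

## 4. Representing the forest

Each node designates at most one child as *solid*. Its other children are *dashed*. The edges to solid children partition the nodes into solid paths.

Each solid path gives a headed path called a *strand*.

- A solid path containing a root is a *root strand*. Its head is arbitrary.
- Any other solid path starts at a dashed node c. Its strand also includes the parent of c, called the *anchor*, and the anchor must be the head. We store the anchor's guests in a separate list A(c).

Every edge belongs to exactly one strand. Every node x is a non-anchor member of exactly one strand. The notation U(x), D(x), s(x), and the host and door of x, always refer to that strand. Each list has a header saying which U(x), D(x) or A(c) it is.

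Let ω(x) = n if x is a leaf of F, and ω(x) = 1 otherwise. We store

$$\beta(x)=\omega(x)+\sum_{c\text{ a dashed child of }x}|A(c)|.$$

By induction, |A(c)| is the total ω-weight of the subtree of c in F. Hence

$$n\le |A(c)|\le(\ell+1)n,\qquad s(x)\le(\ell+1)n.\tag{2}$$

Define

$$\Phi=\sum_x\log s(x)+\sum_{c\text{ dashed}}\log|A(c)|\ \ge 0.$$

### Climbing

To *climb* from v, follow hosts until reaching the head of the root strand. Each step finds the list containing the current node.

The climb visits the solid paths that meet the root path of v, in bottom-up order. It enters each one at its lowest node on that root path.

If x lies in a list L and has host x′, then s(x) ≤ |L| ≤ s(x′). The search costs of Lemma 3 therefore telescope. A climb that visits k nodes takes O(k + log n) time.

### Exposing

The operation *expose(v)* makes the root path of v exactly the root strand. Climb from v, and then process the visited strands from the bottom up.

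For the current strand, let y₀, …, y_r be its visited non-anchor nodes, and write y = y₀. In the first strand, y = v. In each later strand, y is the anchor of the previous strand, whose list we call A(c′).

1. If the current strand has an anchor, split its list as A(c) = L y_r M. Let Z be the stretch of y_r, let e be its door, and let γ be the cost of e. For a root strand, let Z be the whole strand, let L and M be empty, and put γ = ∞.

2. Make y the head of Z. In the first strand, use rehead. In a later strand, promote y_{r−1}, …, y₀ in this order.

3. If y has a solid child c₀, make c₀ dashed and set A(c₀) := D(y) M. If y has no solid child, both of these lists are empty.

4. In a later strand, make c′ solid and split A(c′) = N⁻ N⁺, where N⁻ holds the guests with door cost below γ. In the first strand, let both parts be empty. Set D(y) := N⁻, and update β(y) and s(y).

5. If the strand has an anchor, set A(c) := L y N⁺, and give y the door e.

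**Correctness.** All edges of Z cost less than γ, and all doors in M cost more. In the old strand, the records below y are therefore the doors of D(y) followed by those of M. This justifies step 3.

In the new strand, the records from the anchor up to e are unchanged. The later records are exactly the doors of A(c′) that are costlier than e. A tie with e is impossible by Fact 4. The stretch behind e has head y and lists U(y) and N⁻. This justifies steps 4 and 5. For a root strand, y simply takes all of A(c′) as its lower list.

The weight |A(c)| is unchanged, so strands not yet processed are untouched.

**Lemma 5.** If the climb visits k nodes, expose takes O(log n + λk) time and satisfies

$$\kappa k+\Delta\Phi\le C_0\log n$$

for an absolute constant C₀.

*Proof.* There is one rehead, and there are O(k) further list operations. This gives the time bound.

The first strand contributes at most h + 1 to k. It raises Φ by O(log n), since steps 3–5 change only O(1) terms after the rehead. We count its visited nodes separately at the end, and first bound the later strands.

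Consider a later strand, which contributes r + 1 nodes. Let s_i be the value of s(y_i) before the strand is processed. Put b = |A(c′)|. Put b′ = |A(c)|, or b′ = s_r for a root strand. Then

$$b<s_0<\dots<s_r\le b'.$$

When y_i is promoted, y_{i+1} is the head of Z and has weight s_r. Any guests that y_{i+1} acquired in the preceding promotion have doors at least as costly as its former door. That door is costlier than the door of y_i, so all those guests pass to y_i.

Thus y_{i+1} retains only original guests other than y_i, with their original weights. Its new weight is at most s_{i+1} − s_i, while y_i takes over the weight s_r. The promotion changes Φ by at most

$$\log\frac{s_{i+1}-s_i}{s_i}.$$

Steps 3–5 raise the term of y by at most log(b′/b). They remove the term log b. They may add the term log |A(c₀)|, which is at most log(b′−b). Since b′ − b ≥ 1, their total change is in either case at most

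$$\log\frac{b'}{b}+\log\frac{b'-b}{b}.$$

Apply (1) with K = κ to the r promotions and to the last term. For this strand,

$$\kappa(r+1)+\Delta\Phi\le(2^{\kappa+1}+1)\log\frac{b'}{b}.$$

The b′ of one strand is the b of the next. By (2), the right sides sum to at most (2^{κ+1} + 1) log(ℓ+1). This is O(log n), because 2^κ = 2 log n / log ℓ.

This proves the inequality when k counts the nodes visited **outside the first strand**. That is the meaning of k in this lemma and in all its uses below. The at most h + 1 nodes of the first strand are handled by the single rehead and the climb, in O(log n) time altogether. So the time bound O(log n + λk) and the climbing bound O(k + log n) both hold with this count. ∎

## 5. The operations

For an internal node z of R, let comp(z) be the number of components of the forest induced by F on I(z). Put

$$\Psi=\sum_z \operatorname{comp}(z)\ \ge 0.$$

This is a forest version of the potential used for merging tries [7]. Our total potential is

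$$C\rho(\Phi+\Psi),$$

where C is a sufficiently large constant.

Expose does not change F, so it does not change Ψ. Since λ = ρκ, Lemma 5 gives it amortized cost O(ρ log n). Rehead has the same amortized bound.

### Queries

Parent pointers are stored explicitly.

For root(v), climb from v and return the top end of the root strand.

For nca(v,w), climb from both nodes. If the climbs end at different heads, the nodes are in different trees. Otherwise, compare the two sequences of solid paths from the root end and find the lowest common one. Return the smaller of the two nodes at which the climbs entered it.

Let k be the larger count of nodes visited outside the first strand, over the one or two climbs. The answer takes O(k + log n) time. If k < 2C₀ log n, stop. Otherwise, expose the node whose climb attained k. Lemma 5 then gives

$$\Delta\Phi\le-\kappa k/2.$$

The potential falls by at least Cλk/2, which pays for all but O(log n) of the work. Both queries therefore have amortized cost O(log n).

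### Cut

Suppose v has parent p. Expose v, so that it is the last node of the root strand. Repeatedly halve the part containing v until v is alone.

This yields consecutive paths P₁, …, P_j, {v}, with j ≤ h. They were separated by edges e₁, …, e_j of decreasing cost, and e_j = (p,v). Fuse along e_{j−1}, …, e₁, leaving e_j deleted.

If p has become a leaf, rehead at p and update ω(p) and β(p) while p is alone.

After the expose, the time and the increase of Φ are O(log n). Deleting the edge raises comp(z) by one for each ancestor z of its apex, including the apex itself. So ΔΨ ≤ h, and the amortized cost is O(ρ log n).

To delete a leaf, cut it if it has a parent, and leave it unused in R.

### Merging different trees

Expose v and w, and let P and Q be their root strands. We call zip(P,Q,z) with z the root of R. The procedure takes two disjoint headed paths inside I(z), either of which may be empty.

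**zip(P,Q,z):**

1. If one path is empty, return the other.
2. Otherwise z is internal, with children z₀ and z₁. Divide P into P₀ = P ∩ I(z₀) and P₁ = P ∩ I(z₁). The ends of P show whether both parts are nonempty. If they are, one halve separates them, by Fact 4. Divide Q in the same way.
3. Compute zip(P₀,Q₀,z₀) and zip(P₁,Q₁,z₁).
4. If both results are nonempty, fuse them by a new solid edge with apex z. Otherwise return the nonempty result.

The fuse is legal because every other edge of the two results has its apex below z. By induction, the output is a headed path on P ∪ Q in sorted order. Dashed children keep their parents, so all anchored strands and base weights remain valid.

Let T be the number of nodes z such that I(z) meets both original paths. Exactly these calls pass step 1. So zip takes O(T) time and raises Φ by at most T.

If I(z) meets both paths, its two subpaths become one, and the induced forest gains exactly one edge. Then comp(z) falls by one. For every other z, the number of induced edges is unchanged. Hence ΔΨ = −T.

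To leave a surplus for the running time, give Ψ twice the weight of Φ. That is, take the final potential to be

$$C\rho(\Phi+2\Psi).$$

This changes only constant factors in the bounds already proved. Under zip, the potential now falls by at least CρT, which pays for the procedure.

Finally, min(v,w) may have ceased to be a leaf. It lies on the root strand, so one rehead updates its weight. The whole merge has amortized cost O(ρ log n).

### Merging within one tree

Compute u = nca(v,w). If u is v or w, there is nothing to do.

Otherwise, expose v and cut the solid child v′ of u. Then expose w and cut the solid child w′ of u. Now v and w are in different trees, so merge them as above. Finally, merge the resulting root min(v′,w′) with u, which links it below u.

This takes O(1) operations already analyzed. Every intermediate tree has at most ℓ leaves. The amortized cost is again O(ρ log n).

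## 6. Insertions

A node enters R when it first takes part in a merge. Until then it is isolated, and operations on it are trivial. At most min(n,2m) nodes enter R.

We maintain R as a weight-balanced tree and use the following standard result.

> **Weight-balanced trees [2, 9].** For a suitable constant α, a leaf-oriented BB[α] tree built by N insertions has height O(log N). The numbers of leaves in the rotated subtrees, summed over all rebalancing rotations, total O(N log N). The remaining work is O(log N) per insertion.

We treat a double rotation as two single rotations.

Adding a leaf to R changes no existing apex and no ancestor relation between apexes. By Fact 4, the costliest edge of every path is unchanged, so all headed paths remain valid. Both Φ and Ψ rise by O(log n). It remains to handle rotations.

**Lemma 6.** After a rotation of a subtree of R with k leaves, the structure can be repaired in O(k) time. The rotation and the repair raise each of Φ and Ψ by at most k.

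*Proof.* Let I be the leaf set of the subtree. The rotation replaces one set I(z) by another subset of I, so ΔΨ ≤ k.

Only edges with both ends in I can change apex or cost. There are fewer than k such edges, and we find them by scanning I. An apex can change only if it was one of the two rotated nodes, and then O(1) comparisons determine the new apex.

Call the intersection of a strand with I a *block* if it has at least two nodes. Since I is an interval, a block is a subpath. The blocks partition the edges inside I. They can be listed in O(k) time by following parent and solid-child pointers.

Fix a block. Its edges cost at most k, both before and after the rotation. A strand edge immediately outside it costs more than k.

Descend through the recursive definition of the strand. While the current head is outside the block, a walk from that head meets a boundary edge before any block edge. So the costs inside the block affect no record, and the block lies within a single stretch.

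Eventually we reach a head x inside the block. The boundary edges are records from x. The guests of x inside the block are therefore its innermost guests, and they make the block a headed path with head x. The rest of the strand's structure is valid for both the old and the new costs. We can recognize x as the only node of the block that does not have a block edge as its door.

Repair the block in three steps.

1. Pop the guests inside the block from the inner ends of the lists of x, using A(c) if x is the anchor. Empty U(y) and D(y) for every other node y of the block.
2. Scan outwards from x to find the new records. Build each new stretch from single nodes by fusing, in bottom-up order of the Cartesian tree of its edge costs. The standard stack algorithm finds this order in linear time.
3. Push the heads of these stretches onto the inner ends of the lists of x, outermost first.

The lists of x regain their previous total weights, so no weight outside the block changes. Emptying lists does not raise Φ, and each fuse raises it by at most 1. The time is linear in the size of the block. Summing over the blocks proves the lemma. ∎

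**Proof of Theorem 1.** The potential Cρ(Φ + 2Ψ) starts at zero and is nonnegative.

By Lemma 6 and the bound for weight-balanced trees, maintaining R has total amortized cost O(mρ log n). The merges have the same total bound.

Each merge increases the number of edges by at most one. Hence at most m of the requested cuts and deletions remove an edge, and these also cost O(mρ log n) in total. The root and nca queries cost O(q log n). Every remaining operation takes O(1) time.

Every node is an item of at most one list, and there are O(n) lists. The space is therefore O(n).

If n is unknown, keep an upper bound on the number of nodes in R. Double it when it is exceeded, and rebuild the forest by links. The numbers of rebuilt nodes form a geometric series with sum O(m). Every intermediate tree is a connected part of a current tree, so it has at most ℓ leaves. For fixed ℓ, the quantity ρ log n is nondecreasing in n up to a constant factor, with ℓ replaced by min(ℓ,n). Rebuilding thus changes only the constant in the bound. ∎

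## 7. What remains open

The factor ρ comes only from splitting and concatenating lists of length O(log n) during expose. Whether it can be removed for trees with arbitrarily many leaves, as Iacono and Özkan conjectured, remains open.
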